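# The sharp interior gradient estimate for nonlocal minimal graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how large the gradient of an $s$-minimal graph of height $M$ over the unit ball of $\mathbb R^n$ can be at the centre. For $n\ge2$ the answer is $\min\{e^{CM},M^{n+1+s}/(1-s)\}$, with upper and lower bounds of this form for every $s\in(0,1)$. The upper bound needs only one-sided control of the height. For $n=1$ we lower the known exponent $2+s$ to the optimal value $1$, with an absolute constant.

## 1. Known and new results

Let $s\in(0,1)$, $m=n+1+s$ and $K(Z)=|Z|^{-m}$ on $\mathbb R^{n+1}$. Balls in $\mathbb R^n$ are written $B_r$, and balls in $\mathbb R^{n+1}$ are written $\mathbf B_r$.

A measurable $u:\mathbb R^n\to\mathbb R$ is *$s$-minimal in $\Omega$* if its subgraph $E=\{(x,t):t<u(x)\}$ locally minimizes the $s$-perimeter of [CRS] in $\Omega\times\mathbb R$. By [CC] and [CL, Theorem 1.10], this holds if and only if $u\in C^\infty(\Omega)$ and
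$$H_E(X):=\mathrm{PV}\!\int(\chi_{E^c}-\chi_E)(Y)\,K(Y-X)\,dY=0$$
at $X=(x,u(x))$ for all $x\in\Omega$. We use this qualitative fact throughout. One has $H_E(X)=2\mathcal Hu(x)$, where
$$\mathcal Hu(x)=\mathrm{PV}\!\int_{\mathbb R^n}G\Big(\frac{u(x)-u(y)}{|x-y|}\Big)\frac{dy}{|x-y|^{n+s}},\qquad G(q)=\int_0^q(1+t^2)^{-m/2}dt .$$

**Previous results.** For classical minimal graphs, Bombieri, De Giorgi and Miranda [BDM] proved $|\nabla u(0)|\le C\exp\big(C(\sup_{B_r}u-u(0))/r\big)$. Finn [F] showed that exponential growth is optimal.

For $u$ that is $s$-minimal in $B_{2r}$, Cabré and Cozzi [CC] proved
$$\sup_{B_r}|\nabla u|\le C(n,s)\big(1+r^{-1}\operatorname{osc}_{B_r}u\big)^{n+1+s}.\tag{1.1}$$
They left open whether (1.1) is optimal, and what happens as $s\uparrow1$. Recently Xu [X] proved, for $n\ge2$, $s$ close to $1$ and $u$ that is $s$-minimal in $B_{4r}$,
$$\sup_{B_r}|\nabla u|\le\exp\big(C(n)(1+r^{-1}\operatorname{osc}_{B_{2r}}u)\big).\tag{1.2}$$
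These are the best estimates known to me. Both require a two-sided bound on $u$.

**New results.**

**Theorem A.** *Let $n\ge1$, $s\in(0,1)$, and let $u$ be $s$-minimal in $B_r$. Then*
$$\sqrt{1+|\nabla u(0)|^2}\int_{\mathbb R^n}\frac{r^{1+s}\,dy}{(r+|y|+|u(y)-u(0)|)^{n+1+s}}\le\frac{C(n)}{1-s}.\tag{1.3}$$
*Moreover, with $M=(\sup_{B_r}u-u(0))/r$,*
$$|\nabla u(0)|\le C\min\Big\{e^{CM},\ \frac{(1+M)^{n+1+s}}{1-s}\Big\}.\tag{1.4}$$
*The constant in (1.4) depends only on $n$ and $s$, and stays bounded as $s\uparrow1$. If $M$ is replaced by $r^{-1}\operatorname{osc}_{B_r}u$, it depends only on $n$.*

**Theorem B.** *Let $n\ge2$. There is $c=c(n)>0$ with the following property. For all $s\in(0,1)$ and $M\ge1$, some bounded $u$ is $s$-minimal in $B_1$ and satisfies*
$$\operatorname{osc}_{B_1}u\le M,\qquad|\nabla u(0)|\ge c\min\Big\{e^{cM},\ \frac{M^{n+1+s}}{1-s}\Big\}.$$

**Theorem C.** *Let $n=1$, $s\in(0,1)$, and let $u$ be $s$-minimal in $(-r,r)$. Then, with an absolute constant $C$,*
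$$|u'(0)|\le C\Big(1+\frac{\sup_{(-r,r)}u-u(0)}{r}\Big).$$

Theorem A implies both earlier estimates. Centring (1.3) at $x\in B_r$ and integrating only over $B_r$ gives (1.1) with constant $C(n)/(1-s)$. Estimate (1.4) gives (1.2), in the one-sided form of [BDM]. It also shows that the growth stops being exponential once $M$ is of order $\log\frac1{1-s}$.

Theorems B and C answer the optimality question of [CC]. For $n\ge2$, the exponent $n+1+s$, the factor $(1-s)^{-1}$ and the exponential regime are all optimal. We do not identify the best constant inside the exponential. For $n=1$, (1.1) is not optimal, and affine functions show that the exponent in Theorem C is.

Finally, integrating (1.3) over $|y|\le r+\operatorname{osc}_{\mathbb R^n}u$ gives a dimension-free exponent for globally bounded graphs:
$$|\nabla u(0)|\le\frac{C(n)}{1-s}\big(1+r^{-1}\operatorname{osc}_{\mathbb R^n}u\big)^{1+s}.$$

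**Notation.** We write $\Sigma=\partial E$, $\nu$ for the outer normal, $\sigma$ for surface measure, and $w=\nu_{n+1}=(1+|\nabla u|^2)^{-1/2}$. Unless stated otherwise, $c$ and $C$ depend only on $n$.

## 2. The polynomial bound

We maximize a cutoff divided by $w$, as Korevaar [K] did in the classical case. We then read off a tail term at the touching point, as in [RS].

The obstacle to such an argument, pointed out in [CC], is that the fractional Laplacian on $\Sigma$ of a smooth cutoff has no a priori bound. We show that the uncontrolled part is absorbed by the potential term of the Jacobi operator.

Let $u$ be $s$-minimal near $\overline{B_\rho(x)}$ and let $X=(x,u(x))$. Split $K=k+\widetilde K$, where
$$k=(K-\rho^{-m})_+,\qquad\widetilde K=\min\{K,\rho^{-m}\}.$$
With $Z=Y-X$, and integrating in $Y$, define
$$Lf(X)=\mathrm{PV}\!\int_\Sigma(f(Y)-f(X))k(Z)\,d\sigma,\qquad D(X)=\frac12\int_\Sigma|\nu(Y)-\nu(X)|^2k(Z)\,d\sigma,$$
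$$Q(X)=\int_\Sigma|Z|^2k(Z)\,d\sigma,\qquad b(X)=\mathrm{PV}\!\int_\Sigma Z\,k(Z)\,d\sigma .$$

**Lemma 2.1.** *At the point $X$,*
$$Lw+Dw+\int_{\mathbb R^n}\widetilde K\big((y,u(y))-X\big)\,dy\le C\rho^{-1-s}w,\tag{2.1}$$
$$Q\le\frac{C\rho^{1-s}}{1-s}+\rho^2D,\tag{2.2}$$
$$|b|\le5\sqrt{DQ}+C\rho^{-s}.\tag{2.3}$$

Inequality (2.1) is a version of [CC, Theorem 1.3(ii)] that retains the tail. The rotation field used for (2.3) also appears in a first-moment bound in [X].

*Proof.* Take $X=0$, $\nu_0=\nu(0)$ and $w_0=w(0)$. We use the divergence theorem outside $\mathbf B_\delta$ and let $\delta\to0$. Constants in $O(\cdot)$ may depend on $u$.

By [CC, Proposition 4.1], the derivative of $H_E$ at $0$ in a tangent direction $\mathbf v$ is $2\,\mathrm{PV}\int_E\partial_{\mathbf v}K$. Hence
$$\mathrm{PV}\!\int_E\partial_{\mathbf v}K\,dZ=0\qquad\text{for }\mathbf v\perp\nu_0.\tag{2.4}$$
On $\Sigma$, the function $\mathbf v\cdot\nu$ is linear up to an error $O(|Z|^2)$. Therefore
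$$\int_{E\cap\partial\mathbf B_\delta}\mathbf v\cdot\frac Z{|Z|}\,d\sigma=-\int_{\Sigma\cap\mathbf B_\delta}\mathbf v\cdot\nu\,d\sigma=O(\delta^{n+2})=o(\delta^m).\tag{2.5}$$
Choose $\mathbf v=e_{n+1}-w_0\nu_0$. By (2.5),
$$\mathrm{PV}\!\int_E\partial_{\mathbf v}k=\mathrm{PV}\!\int_\Sigma(w-w_0\,\nu_0\cdot\nu)\,k\,d\sigma=Lw(0)+D(0)w_0 .$$
Integrating along vertical lines gives $\int_E\partial_{n+1}\widetilde K=\int\widetilde K(y,u(y))\,dy$. Also $|\int_E\partial_{\nu_0}\widetilde K|\le\|\nabla\widetilde K\|_{L^1}\le C\rho^{-1-s}$. Inserting these in (2.4) gives (2.1).

For (2.2), write $1=\nu_0\cdot\nu+\frac12|\nu-\nu_0|^2$. The second term contributes at most $\rho^2D$ to $Q$. For the first, the term on $\partial\mathbf B_\delta$ is $O(\delta^{1-s})$, so its contribution is
$$\int_E\partial_{\nu_0}(|Z|^2k)\,dZ\le C\int_{\mathbf B_\rho}|Z|^{1-m}dZ\le\frac{C\rho^{1-s}}{1-s}.$$

For (2.3), use the identity
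$$Z=\big[(\nu_0\cdot\nu)Z-(\nu_0\cdot Z)\nu\big]+(\nu\cdot Z)\nu_0+\mathcal R,$$
$$\mathcal R=(1-\nu_0\cdot\nu)Z+(\nu_0\cdot Z)(\nu-\nu_0)+\big((\nu_0-\nu)\cdot Z\big)\nu_0 .$$
Since $|\mathcal R|\le3|Z||\nu-\nu_0|$, the term $\mathcal R$ contributes at most $3\sqrt{2DQ}$ to $|b|$.

For each vector $a$, the field $[(a\cdot Z)\nu_0-(\nu_0\cdot Z)a]\,k$ is divergence free and tangent to spheres centred at $0$. Its flux through $\Sigma\setminus\mathbf B_\delta$ vanishes. So the bracket contributes nothing.

Finally, $\operatorname{div}(Zk)=-sK-(n+1)\rho^{-m}$ in $\mathbf B_\rho\setminus\{0\}$. Put $\chi=\chi_{E^c}-\chi_E$. Then $\int_{\partial\mathbf B_\delta}\chi\,d\sigma=O(\delta^{n+1})$, and therefore
$$2\int_\Sigma(\nu\cdot Z)k\,d\sigma=s\,\mathrm{PV}\!\int_{\mathbf B_\rho}\chi K+(n+1)\rho^{-m}\int_{\mathbf B_\rho}\chi .$$
As $H_E(0)=0$, the first term equals $-s\int_{\mathbf B_\rho^c}\chi K$. Both terms are thus at most $C\rho^{-s}$ in absolute value. ∎

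**Proof of (1.3).** By scaling, and by approximating $r$ from below, we may assume that $r=1$, $u(0)=0$, and $u$ is $s$-minimal near $\overline{B_1}$. Let $\phi(Y)=1-|Y|^2$ and
$$\Lambda=\max_{\Sigma\cap\overline{\mathbf B_1}}\frac{\phi^2}{w}\ge\frac1{w(0)} .$$
Let $X$ be a maximum point, $\phi_0=\phi(X)>0$ and $\rho=\phi_0/25$. Then $\mathbf B_\rho(X)\subset\mathbf B_1$. On $\Sigma\cap\mathbf B_\rho(X)$,
$$\Lambda\big(w(Y)-w(X)\big)\ge\phi(Y)^2-\phi_0^2\ge2\phi_0(\phi(Y)-\phi_0)=-4\phi_0X\cdot Z-2\phi_0|Z|^2 .$$
Using (2.3) and then (2.2), we get at $X$
$$\begin{aligned}\Lambda(Lw+Dw)&\ge\phi_0^2D-4\phi_0|b|-2Q\\&\ge\tfrac12\phi_0^2D-202\,Q-C\phi_0\rho^{-s}\\&\ge\big(\tfrac12-\tfrac{202}{625}\big)\phi_0^2D-\frac C{1-s}\ \ge\ -\frac C{1-s}.\end{aligned}$$
Now (2.1) yields
$$\Lambda\int\widetilde K\big((y,u(y))-X\big)\,dy\le\frac C{1-s}+C\phi_0^2\rho^{-1-s}\le\frac{C}{1-s}.$$
Since $\widetilde K(Y-X)\ge(1+|Y|)^{-m}$, (1.3) follows. ∎

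**The polynomial part of (1.4).** With the oscillation in place of $M$, this is immediate from (1.3).

For the one-sided version take $r=1$ and $u(0)=0$. The density estimate [CRS, Theorem 4.1] gives $|E\cap\mathbf B_{1/2}|\ge c(n,s)>0$, and $c(n,s)$ stays bounded below as $s\uparrow1$ by [CV1]. Hence $-\frac12<u\le M$ on a subset of $B_{1/2}$ of measure at least $c(n,s)$. Restrict the integral in (1.3) to that set. ∎

## 3. The one-sided exponential bound

It remains to prove $|\nabla u(0)|\le Ce^{CM}$. For $n=1$ this follows from Theorem C. For $s\le s_1(n)<1$ it follows from the polynomial bound. So in this section $n\ge2$ and $s\in[s_1,1)$, where $s_1=s_1(n)$ will be increased finitely many times.

Let $X=(x,u(x))$. Call $\mathbf B_r(X)$ *admissible* if $u$ is $s$-minimal in $B_r(x)$. Call it *regular* if moreover, in some orthonormal coordinates centred at $X$, the set $E$ agrees in $\mathbf B_r(X)$ with the subgraph of a function $\psi:\mathbb R^n\to\mathbb R$ satisfying
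$$|\nabla\psi|\le1,\qquad[\nabla\psi]_{C^{1/2}}\le r^{-1/2}.$$
A ball centred on $\Sigma$ and contained in a regular ball is regular.

We use four known facts.

**(F1) Compactness** ([ADM], [CV1]; see also [X, §2]). Suppose $s_j\to1$, $0\in\Sigma_j$, and $\mathbf B_{R_j}$ is admissible with $R_j\to\infty$. Then a subsequence of $E_j$ converges in $L^1_{\rm loc}$ to a minimizer $E_\infty$ of the classical perimeter in $\mathbb R^{n+1}$. Moreover $\Sigma_j\to\Sigma_\infty=\partial E_\infty$ locally in Hausdorff distance.

**(F2) Flatness** ([CV2, Theorem 1 and its proof]). There are $\varepsilon_0,\gamma>0$ depending only on $n$ with this property. If $\mathbf B_r(X)$ is admissible and $\Sigma\cap\mathbf B_r(X)$ lies within $\varepsilon_0r$ of a hyperplane through $X$, then $\mathbf B_{\gamma r}(X)$ is regular.

**(F3) Classical minimizers** ([BG], [G]). The regular part of $\Sigma_\infty$ is dense, real analytic and connected. If $\Sigma_\infty$ lies in a half-space, it is a hyperplane.

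**(F4) Euclidean weak Harnack inequality** ([DK]). Let $a(z,z')$ be a symmetric kernel on $\mathbb R^n$ with
$$\Lambda_0^{-1}\chi_{\{|z-z'|<1/\Lambda_0\}}\le\frac{a(z,z')|z-z'|^m}{1-s}\le\Lambda_0,$$
and let $R=1/(4\Lambda_0)$. Suppose $V\ge0$ on $\mathbb R^n$ and $\mathrm{PV}\int(V(z')-V(z))\,a\,dz'\le h$ weakly in $B_R$, for a constant $h\ge0$. Then
$$\Big(\int_{B_{R/2}}V^{p_0}\Big)^{1/p_0}\le C\Big(\inf_{B_{R/4}}V+h\Big),$$
where $p_0,C>0$ depend only on $n$ and $\Lambda_0$.

In this section $L$ and $D$ are defined with $\rho=1/4$. If $\mathbf B_1$ is admissible, (2.1) gives
$$Lw+Dw\le C_0w\quad\text{on }\Sigma\cap\mathbf B_{1/2}.\tag{3.1}$$

**Lemma 3.1.** *There is $\lambda=\lambda(n)\in(0,1/16]$ such that the following holds. Let $\mathbf B_1$ be regular and let $V\ge0$ be smooth on $\Sigma\cap\mathbf B_1$. Suppose $LV\le C_0(V+h)$ on $\Sigma\cap\mathbf B_{1/2}$, for a constant $h\ge0$. Then*
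$$\Big(\int_{\Sigma\cap\mathbf B_\lambda}V^{p_0}d\sigma\Big)^{1/p_0}\le C\Big(\inf_{\Sigma\cap\mathbf B_\lambda}V+(1-s)h\Big).$$

*Proof.* Put $\Psi(z)=(z,\psi(z))$ and $J=\sqrt{1+|\nabla\psi|^2}$. Let $\widetilde V=V\circ\Psi$ on $B_{2/3}$ and $\widetilde V=0$ elsewhere. For a large $A=A(n)$, set
$$a(z,z')=(1-s)J(z)J(z')\Big[k\big(\Psi(z)-\Psi(z')\big)+A\chi_{\{|z-z'|>1\}}|z-z'|^{-m}\Big].$$
This kernel satisfies the hypothesis of (F4) with $\Lambda_0=\Lambda_0(n)$. For $|z|<1/3$,
$$\mathrm{PV}\!\int\big(\widetilde V(z')-\widetilde V(z)\big)a\,dz'\le(1-s)J(z)\,(LV-cAV)(\Psi(z))\le C(1-s)h .$$
The truncation $|\Psi(z)-\Psi(z')|>\delta$ is symmetric, and the principal value converges uniformly because $\Sigma$ is smooth. So the inequality holds weakly, and (F4) applies. ∎

Write $\omega(X,r)=\inf_{\Sigma\cap\mathbf B_{\lambda r}(X)}w$. Suppose $\mathbf B_r(X)$ is regular, $X'\in\Sigma$, and $\mathbf B_{\lambda r'}(X')\subset\mathbf B_{\lambda r}(X)$. Then Lemma 3.1 with $V=w$ and $h=0$ gives
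$$\omega(X',r')\le C(r/r')^{n/p_0}\,\omega(X,r).\tag{3.2}$$

Part (c) of the next lemma is the key point: $w$ can be almost minimal only where the surface is regular.

**Lemma 3.2.** *There is $\theta=\theta(n)\in(0,1)$ such that, for every admissible ball $\mathbf B_r(X)$:*

*(a) $E\cap\mathbf B_r(X)$ contains a ball of radius $\theta r$.*

*(b) If $X$ lies on the boundary of a ball of radius $r$ contained in $E$, then $\mathbf B_{\theta r}(X)$ is regular.*

*(c) If $w(Y)\ge(1-|Y-X|/r)\,w(X)$ on $\Sigma\cap\mathbf B_r(X)$, then $\mathbf B_{\theta r}(X)$ is regular.*

*Proof.* In each case suppose there are counterexamples with $\theta_j\to0$, $s_j\to1$ and $X=0$.

(a) Scale so that $r=\theta_j^{-1/2}$. The limit in (F1) has an interior point. So $E_j$ contains a fixed ball for large $j$, while $\theta_jr\to0$. This is a contradiction.

(b) Scale so that $\theta_jr=1$. The limit contains a half-space, so $\Sigma_\infty$ is a hyperplane. By (F2), $\mathbf B_1$ is regular for large $j$, a contradiction.

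(c) Very small balls are regular, because $\Sigma_j$ is smooth. So we can scale in such a way that $\mathbf B_1$ is regular, $\mathbf B_2$ is not, and $r\ge1/\theta_j$. We drop some indices $j$. On $\Sigma\cap\mathbf B_1$ set
$$W=w/w(0),\qquad V=W-1+\theta_j+(1-s).$$
For large $j$ we have $V\ge1-s$ and $\frac12\le W\le V+1$. Also $V(0)\to0$. By (3.1),
$$LV=LW\le(C_0-D)W\quad\text{on }\Sigma\cap\mathbf B_{1/2}.$$
Let $S=\Sigma\cap\mathbf B_\lambda$. Lemma 3.1 with $h=1$ gives $\int_SV^{p_0}d\sigma\to0$.

Take a cutoff $\eta\in C_c^\infty(\mathbf B_{1/2})$ equal to $1$ on $\mathbf B_\lambda$. For smooth $U>0$, symmetrization and the inequality $(U(X)-U(Y))\big(\frac{\eta^2}U(X)-\frac{\eta^2}U(Y)\big)\le(\eta(X)-\eta(Y))^2$ give
$$-\int_\Sigma\frac{\eta^2}U\,LU\,d\sigma\le\frac12\iint(\eta(X)-\eta(Y))^2k(X-Y)\,d\sigma\,d\sigma\le\frac C{1-s}.$$
Apply this with $U=W$ and with $U=V$, using $V\ge1-s$. We obtain
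$$\int_S(1-s)D\,d\sigma\le C,\qquad\int_S\frac{(1-s)D}V\,d\sigma\le C .$$
By Cauchy–Schwarz, for every $\varepsilon>0$,
$$\int_S\sqrt{(1-s)D}\,d\sigma\le C\sqrt\varepsilon+C\,\sigma(S\cap\{V>\varepsilon\})^{1/2}.$$
So the left side tends to $0$. For $X,Y\in S$ we have $k(X-Y)\ge K(X-Y)/2$. Cauchy–Schwarz in $Y$ therefore gives
$$(1-s)\int_S\int_S\frac{|\nu(X)-\nu(Y)|}{|X-Y|^{n+s}}\,d\sigma\,d\sigma\le C\int_S\sqrt{(1-s)D}\,d\sigma\to0 .$$

On a fixed small cube $\mathcal Q$ about $0\in\mathbb R^n$, apply to $f=\nu\circ\Psi$ the Poincaré inequality of [BBM],
$$\|f-f_{\mathcal Q}\|_{L^1(\mathcal Q)}\le C(1-s)[f]_{W^{s,1}(\mathcal Q)}.$$
It shows that any $C^1$ limit of the functions $\psi_j$ is affine on $\mathcal Q$. Thus $\Sigma_\infty$ is flat near $0$, and by (F3) it is a hyperplane. By (F2), $\mathbf B_2$ is regular for large $j$, a contradiction. ∎

Set $\theta_1=\theta^2/2$.

**Lemma 3.3.** *There are $R_0,C_1\ge2$ depending only on $n$ with this property. Suppose $\mathbf B_{R_0r}(X)$ is admissible, $|X-X'|\le5r$, and both $\mathbf B_{\theta_1r}(X)$ and $\mathbf B_{\theta_1r}(X')$ are regular. Then*
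$$\omega(X',\theta_1r)\le C_1\,\omega(X,\theta_1r).$$

*Proof.* Take $r=1$ and $X=0$. Suppose there are counterexamples with $s_j\to1$ and $R_0=C_1=j$. In the limit (F1), $\Sigma_\infty$ is a $C^1$ graph near $0$ and near $\lim X_j'$. By (F3), these two points are joined by a compact path in the regular part.

By (F2) and Hausdorff convergence, there are $\tau\in(0,\theta_1)$ and $l\in\mathbb N$, independent of $j$, for which the following holds for large $j$. There are points $0=Y^0,\dots,Y^l=X'_j$ of $\Sigma_j$ such that $|Y^{i+1}-Y^i|\le\lambda\tau/2$ and each $\mathbf B_\tau(Y^i)$ is regular. By (3.2),
$$\omega(Y^{i+1},\tau)\le\omega(Y^{i+1},\tau/2)\le C\omega(Y^i,\tau).$$
Iterating and using (3.2) once more,
$$\omega(X_j',\theta_1)\le C^l\omega(0,\tau)\le C^{l+1}\tau^{-n/p_0}\omega(0,\theta_1).$$
This is a contradiction for large $j$. ∎

**End of the proof of Theorem A.** Scale and translate so that $u$ is $s$-minimal in $B_{R_0+10}$, with $u(0)=0$ and $u\le M':=(R_0+10)M$ there.

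*Step 1: a regular ball near $0$ on which $w\ge e^{-C(1+M)}$.* Choose $\mathbf B_\theta(P)\subset E\cap\mathbf B_1$ and let
$$d(t)=\operatorname{dist}(P+te_{n+1},E^c).$$
This function is Lipschitz and nonincreasing, with $\theta\le d(0)\le1$ and $d(M'+1)=0$. Let $t_1$ be the first positive time at which $d=\theta/2$.

For $t\in[0,t_1]$, let $X_t\in\Sigma$ be a nearest point to $P+te_{n+1}$. By Lemma 3.2(b), $\mathbf B_{\theta_1}(X_t)$ is regular. Wherever $d$ is differentiable, $d'(t)=-w(X_t)$. So $w(X_{t_*})\ge c/(1+M)$ for some $t_*\in[0,t_1]$.

On $\Sigma\cap\mathbf B_{\theta_1}(X_{t_*})$ we have $[w]_{C^{1/2}}\le C$. Hence $\omega(X_{t_*},r')\ge c/(1+M)$ for $r'=c(1+M)^{-2}$. By (3.2),
$$\omega(X_{t_*},\theta_1)\ge c(1+M)^{-C}.$$
Since $|X_t-X_{t'}|\le3$ when $|t-t'|\le1$, at most $M'+2$ applications of Lemma 3.3 give
$$\omega_0:=\omega(X_0,\theta_1)\ge e^{-C(1+M)}.$$
Note that $|X_0|\le2$.

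*Step 2: small regular balls.* Let $q=\log_2C_1\ge1$. We claim that
$$w(X)\ge c\tau^q\omega_0\quad\text{if }X\in\Sigma\cap\mathbf B_1,\ \tau\le\theta_1,\text{ and }\mathbf B_\tau(X)\text{ is regular.}\tag{3.3}$$
For $i\ge0$, take a ball of radius $2^{-i}\theta$ in $E\cap\mathbf B_{2^{-i}}(X)$. Let $X^i\in\Sigma$ be a nearest point to its centre. Then $|X^i-X|\le2^{1-i}$, and $\mathbf B_{2^{1-i}\theta_1}(X^i)$ is regular by Lemma 3.2(b).

Put $\omega^i=\omega(X^i,2^{-i}\theta_1)$. Lemma 3.3 gives $\omega_0\le C_1\omega^0$ and $\omega^i\le C_1\omega^{i+1}$. For the least $i$ with $2^{-i}\theta_1\le\tau$, it also gives $\omega^i\le C_1w(X)$. This proves (3.3).

*Step 3: conclusion.* Let $X$ maximize $(1-|Y|)^q/w(Y)$ on $\Sigma\cap\overline{\mathbf B_1}$, and put $\phi_0=1-|X|>0$. For $Y\in\Sigma\cap\mathbf B_{\phi_0/q}(X)$,
$$w(Y)\ge\big(1-|Y-X|/\phi_0\big)^qw(X)\ge\big(1-q|Y-X|/\phi_0\big)w(X).$$
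By Lemma 3.2(c), (3.3) applies with $\tau=\theta_1\phi_0/q$. Hence
$$w(0)\ge\phi_0^{-q}w(X)\ge c\,\omega_0\ge e^{-C(1+M)}.\qquad∎$$

## 4. Proof of Theorem C

We may assume that $r=1$, that $u$ is $s$-minimal near $[-1,1]$, and that $u'(0)>0$. Let $\ell=1+\sup_{[-1,1]}u-u(0)$. Translate vertically so that $u(0)=\ell$. Then $u\le2\ell$ on $[-1,1]$.

Suppose $u'(0)\ge A\ell$. We derive a contradiction when $A$ is a large absolute constant.

*Step 1: a comparison curve.* Let
$$\Lambda=\max_{[-1,1]}\,(1-x^2)\,u_+^3\,u'\ge A\ell^4$$
be attained at $x_0\in(-1,1)$. Put $t_0=u(x_0)\in(0,2\ell]$, $p=u'(x_0)$ and $\varepsilon=t_0^4/\Lambda$. Then $p\ge A/8$ and $\varepsilon\le16/A$. For $|\tau|\le1$ define
$$\xi(\tau)=\tanh\Big(\operatorname{artanh}x_0+\frac\varepsilon4\big((1+\tau)^4-1\big)\Big),\qquad h(\tau)=\frac{\xi(\tau)-x_0}{t_0}.$$
Direct computation gives
$$ph'=(1+\tau)^3\,\frac{1-\xi^2}{1-x_0^2},\qquad\big(\log(1-\xi^2)\big)'=-2\varepsilon\xi(1+\tau)^3 .$$
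Therefore, for large $A$,
$$\|ph'-(1+\tau)^3\|_{C^2[-1,1]}+\|h\|_{C^3[-1,1]}\le C/A,\qquad|h(\tau)|\le9|\tau|/p.\tag{4.1}$$

Extend $h$ continuously by constants outside $[-1,1]$, and let $F=\{(z,\tau):z>h(\tau)\}$. Up to a null set, $F$ is the subgraph of the function $\bar U$ that equals $h^{-1}$ on $(h(-1),h(1))$, $+\infty$ to the right of this interval, and $-\infty$ to the left. By (4.1), $\bar U(z)/z\ge p/9$.

Let $U(z)=(u(x_0+t_0z)-t_0)/t_0$, and let $E$ now denote the subgraph of $U$. By the choice of $\Lambda$, the function $u_+^4/(4\Lambda)-\operatorname{artanh}x$ is nonincreasing on $(-1,1)$. This gives
$$U\le\bar U\ \text{ for }z>0,\qquad U\ge\bar U\ \text{ for }z<0.\tag{4.2}$$
Both functions vanish at $0$ and have slope $p$ there. So (4.2) forces $U-\bar U=O(|z|^3)$ near $0$.

*Step 2: comparison in the differentiated equation.* Let $\mathbf v=(1,p)$. For $z>0$ set
$$\Theta(z,\tau)=\int_{-\infty}^\tau\partial_{\mathbf v}K(z,\tau')\,d\tau'=pK(z,\tau)+\int_{-\infty}^\tau\partial_1K(z,\tau')\,d\tau' .$$
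Since $\partial_{\mathbf v}K$ has the sign of $-(z+p\tau)$, the function $\Theta(z,\cdot)$ starts from $0$ at $-\infty$, increases, and then decreases. For $pz/9\le\tau\le+\infty$ and $A$ large, homogeneity gives
$$\Theta(z,\tau)\le z^{-2-s}(81/p-c)<0 .$$
Together with (4.2), this yields
$$\Theta(z,U(z))\ge\min\{0,\Theta(z,\bar U(z))\}=\Theta(z,\bar U(z)).$$
In other words, $\int(\chi_E-\chi_F)\,\partial_{\mathbf v}K\,d\tau\ge0$ for each $z>0$. For $z<0$ the same integral equals $\Theta(-z,-U(z))-\Theta(-z,-\bar U(z))$, which is nonnegative for the same reason.

The function $(\chi_E-\chi_F)\partial_{\mathbf v}K$ is integrable on $\mathbb R^2$, because $U-\bar U=O(|z|^3)$. So (2.4) gives $\mathrm{PV}\int_F\partial_{\mathbf v}K\le0$. Apply the divergence theorem, using (2.5) for $F$:
$$\mathrm{PV}\!\int_{\mathbb R}\frac{g(\tau)}{|\tau|^{2+s}}\,d\tau\le0,\qquad g=(ph'-1)\big(1+(h/\tau)^2\big)^{-1-s/2}.\tag{4.3}$$
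The principal value may be taken symmetric in $\tau$. Indeed $g(0)=0$, and the two points of $\partial F\cap\partial\mathbf B_\delta$ have heights with sum $O(\delta^2)$. So the two truncations differ by $O(\delta^{1-s})$.

*Step 3: contradiction.* By (4.1), $\|g-(3\tau+3\tau^2+\tau^3)\|_{C^2[-1,1]}\le C/A$. For large $A$ we therefore have $g(\tau)+g(-\tau)\ge5\tau^2$ on $[0,1]$. Also $g\ge-1$ everywhere. So the integral in (4.3) is at least
$$\frac5{1-s}-\frac2{1+s}>0,$$
a contradiction. ∎

## 5. Proof of Theorem B

We trap a solution close to the vertical hyperplane $\{y_1=0\}$. The barrier is bent in a second horizontal direction, which is why $n\ge2$ is needed.

Let $\Omega$ be a ball and let $g$ be bounded. By [CL, Theorems 1.3 and 1.10], there is a unique $u$ with $u=g$ outside $\Omega$, $u|_\Omega\in W^{s,1}(\Omega)$, and
$$\iint G\Big(\frac{u(x)-u(y)}{|x-y|}\Big)\frac{\varphi(x)-\varphi(y)}{|x-y|^{n+s}}\,dx\,dy=0\tag{5.1}$$
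for all $\varphi\in C_c^\infty(\Omega)$. This $u$ is $s$-minimal in $\Omega$. By density and the fractional Hardy inequality, (5.1) holds for all $\varphi\in W^{s,1}(\Omega)$ extended by zero.

**Lemma 5.1.** *Let $v$ be bounded, Lipschitz near $\overline\Omega$, and satisfy $v\ge g$ outside $\Omega$. Suppose $\{u>v\}$ is contained in a compact set near which $v$ is smooth and on which $\mathcal Hv\ge0$. Then $u\le v$.*

*Proof.* Take $\varphi=(u-v)_+$. The left side of (5.1) with $v$ in place of $u$ equals $2\int\varphi\,\mathcal Hv\ge0$. Subtracting it from (5.1) gives a nonpositive integral. Since $G$ is strictly increasing, the integrand is nonnegative, and it is positive when $\varphi(x)>0$ and $y\notin\Omega$. Hence $\varphi=0$. ∎

*Step 1: the profile.* Let $\ell(t)=1+\log(1+e^t)$ and
$$f_0(t)=\frac1{1+e^t}+(1-s)\,\ell(t)^{-n-s}.$$
Then $f_0'<0$, $f_0\le2$, and $f_0\ge\frac12$ on $(-\infty,0]$. Moreover
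$$|f_0'|+|f_0''|\le Cf_0,\qquad(1-s)\ell^{-n-s}\le f_0\le C\ell^{-n-s}.$$
Since $\ell\ge1$ is $1$-Lipschitz, splitting the integral at $|\tau|=\ell(t)/2$ gives
$$\int_{|\tau|>1}\ell(t+\tau)^{-n-s}|\tau|^{-m}d\tau\le C\ell(t)^{-n-s}.\tag{5.2}$$
For $\mu,\varepsilon\in(0,1]$ set $f(t)=f_0(\mu t)+\varepsilon$. We claim that
$$\int_{\mathbb R}\frac{|f(t+\tau)-f(t)|}{(1+|\tau|)^m}\,d\tau\le\frac{C\mu}{1-s}f(t).\tag{5.3}$$
For $|\tau|\le1/\mu$ the numerator is at most $C\mu|\tau|f(t)$. By (5.2), the range $|\tau|>1/\mu$ contributes at most $C\mu^{n+s}\ell(\mu t)^{-n-s}$. This proves (5.3).

*Step 2: a supersolution.* Write $y=(y_1,y')\in\mathbb R\times\mathbb R^{n-1}$. Fix a smooth $\beta:\mathbb R^{n-1}\to[0,1]$ supported in the unit ball, with $\beta=1-|y'|^2$ for $|y'|\le\frac12$. For $\zeta=(y',t)$ and $z=(z',\tau)$ in $\mathbb R^n$, put
$$\Delta_z\psi=2\psi(\zeta)-\psi(\zeta+z)-\psi(\zeta-z).$$

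Let $|y'|\le\delta_0\le\frac14$. Then $\Delta_z\beta=2|z'|^2$ for $|z|\le\frac14$, and $\Delta_z\beta\ge-2\delta_0^2$ for all $z$. Since $n\ge2$, we can fix $\delta_0=\delta_0(n)$ so that
$$\int\Delta_z\beta\,|z|^{-m}dz\ge\frac c{1-s}.$$
Next,
$$\Delta_z(\beta f)=f(t)\Delta_z\beta-e(z),\qquad e(z)=\sum_\pm\beta(y'\pm z')\big(f(t\pm\tau)-f(t)\big).$$
We have $|e(z)|\le C\mu f(t)|z|^2$ for $|z|\le1$, and $e(z)=0$ for $|z'|>2$. With (5.3), this gives $\int|e|\,|z|^{-m}dz\le C\mu f(t)/(1-s)$. Fixing $\mu=\mu(n)$ small, we obtain
$$\int\frac{\Delta_z(\beta f)}{|z|^m}\,dz\ge\frac{cf(t)}{1-s},\qquad\int\frac{|\Delta_z(\beta f)|}{|z|^m}\,dz\le\frac{Cf(t)}{1-s}.\tag{5.4}$$

For $M\ge1$ and $\kappa\in(0,1)$ let
$$\psi(y',t)=\kappa\beta(y')f(t+M),\qquad F=\{(y,t):-y_1<\psi(y',t)\}.$$
The set $F$ is the subgraph of $\psi$ in the direction $-e_1$. Since $G$ is odd, the mean value theorem gives
$$H_F=2\mathcal H\psi=\int G'(\xi_z)\,\Delta_z\psi\,|z|^{-m}dz,\qquad|\xi_z|\le\operatorname{Lip}\psi\le C\kappa .$$
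Here $|G'(\xi_z)-1|\le C\kappa^2$. By (5.4), we can fix $\kappa=\kappa(n)$ so that
$$H_F\ge\frac{cf(t+M)}{1-s}\ge c\,\varepsilon\qquad\text{on }\partial F\cap\{|y'|\le\delta_0\}.\tag{5.5}$$
Set $R=\min\{\kappa/4,\delta_0\}$. Then $F\supset\overline{B_R}\times(-\infty,-M]$.

*Step 3: the solution and its height.* Let $\delta\le R/3$ and $T\ge4M$. Let $u$ solve (5.1) in $\Omega=B_\delta$ with
$$g=M\operatorname{sgn}y_1\ \text{ on }B_R\setminus B_\delta,\qquad g=T\operatorname{sgn}y_1\ \text{ outside }B_R .$$
By uniqueness, $u$ is odd.

Define $\bar u=M+\delta$ on $B_{2\delta}$, $\bar u=M$ on $B_R\setminus B_{2\delta}$, and $\bar u=g$ outside $B_R$. For $|x|\le\delta$,
$$\mathcal H\bar u(x)\ge\int_{B_{3\delta}\setminus B_{2\delta}}G\Big(\frac\delta{|x-y|}\Big)\frac{dy}{|x-y|^{n+s}}-\int_{B_R^c}G\Big(\frac{g(y)}{|x-y|}\Big)\frac{dy}{|x-y|^{n+s}} .$$
The first integral is at least $c\delta^{-s}$. The second vanishes at $x=0$ by oddness. Its gradient in $x$ is at most $CR^{-1-s}$, because $G(q)$ and $qG'(q)$ are bounded. Hence
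$$\mathcal H\bar u\ge c\delta^{-s}-C\delta R^{-1-s}>0$$
once we fix $\delta=\delta(n)$ small. Lemma 5.1 and oddness give $|u|\le2M$ in $B_\delta$, for every $T$.

*Step 4: trapping.* Since $f$ is decreasing, $F$ is also a vertical subgraph, of a function with values in $[-\infty,+\infty]$. Let $v$ be this function truncated to $[-T,T]$. Then $v=T$ on $\{y_1>0\}$ and $v>-M$ on $\overline{B_R}$, so $v\ge g$ outside $B_\delta$. On $B_R$,
$$v=\min\Big\{T,\ f^{-1}\Big(\frac{-y_1}{\kappa\beta(y')}\Big)-M\Big\},$$
where $f^{-1}=+\infty$ on $(-\infty,\varepsilon]$. So $v$ is Lipschitz in $B_R$, and smooth there wherever $v<T$.

By Step 3, $\{u>v\}$ lies in the compact set $\{x\in\overline{B_\delta}:v(x)\le2M\}$. Let $x$ be in this set. The subgraph of $v$ agrees with $F$ near $(x,v(x))$ and is contained in $F\cup\{t<-T\}$. By (5.5),
$$2\mathcal Hv(x)\ge c\,\varepsilon-2\int_{|Z|>T/2}K\,dZ\ge0$$
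if $T$ is large in terms of $n,s,\varepsilon,M$. Lemma 5.1 gives $u\le v$.

*Step 5: conclusion.* Take $\varepsilon=f_0(\mu M/2)$ and
$$d=\kappa f(M/2)=2\kappa\varepsilon\le C\big(e^{-\mu M/2}+(1-s)M^{-n-s}\big).$$
For $M\ge M_0(n)$ we have $\varepsilon\le1$ and $d\le\delta/2$. Now
$$u(0)=0,\qquad u(-de_1)\le v(-de_1)=-M/2 .$$
So at some point $x_*$ of the segment from $0$ to $-de_1$,
$$|\nabla u(x_*)|\ge\frac M{2d}\ge c\min\Big\{e^{\mu M/2},\ \frac{M^{n+1+s}}{1-s}\Big\}.$$
Translate and dilate the graph so that $B_{\delta/2}(x_*)$ becomes $B_1$. The gradient is unchanged, and the oscillation in $B_1$ is at most $8M/\delta$. After renaming $M$, this proves Theorem B for $M\ge8M_0/\delta$. For $1\le M\le8M_0/\delta$, take $u=My_1/2$ truncated as follows.

Let $u$ solve (5.1) in $B_1$ with the bounded exterior datum $\frac14\operatorname{sgn}y_1$. Lemma 5.1 with constant barriers gives $|u|\le\frac14$, but we need a slope bounded below uniformly in $s$. So we use instead the datum $g_T=\max\{-T,\min\{T,y_1/4\}\}$, and call the solution $u_T$.

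For $T\ge1$, let $\bar u=g_T+\frac1{16}\chi_{B_2}$. As $T\to\infty$, $\mathcal H\bar u$ converges uniformly on $\overline{B_1}$ to $\mathcal H\big(y_1/4+\frac1{16}\chi_{B_2}\big)$, because $G$ is bounded. This limit is strictly positive there, since $\mathcal H(y_1/4)=0$ and $G$ is strictly increasing. For large $T$, Lemma 5.1 and oddness therefore give $|u_T-y_1/4|\le\frac1{16}$ in $B_1$.

Hence $|\nabla u_T(x_*)|\ge\frac18$ at some $x_*$ between $0$ and $e_1/2$, and $\operatorname{osc}_{B_{1/2}(x_*)}u_T\le\frac38$. Rescaling $B_{1/2}(x_*)$ to $B_1$ gives a bounded example with oscillation at most $1$ and slope at least $\frac18$ at the centre. After decreasing $c(n)$, this covers the remaining range of $M$. ∎

## References

[ADM] L. Ambrosio, G. De Philippis, L. Martinazzi, *Gamma-convergence of nonlocal perimeter functionals*, Manuscripta Math. 134 (2011).

[BBM] J. Bourgain, H. Brezis, P. Mironescu, *Limiting embedding theorems for $W^{s,p}$ when $s\uparrow1$ and applications*, J. Anal. Math. 87 (2002).

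[BDM] E. Bombieri, E. De Giorgi, M. Miranda, *Una maggiorazione a priori relativa alle ipersuperfici minimali non parametriche*, Arch. Rational Mech. Anal. 32 (1969).

[BG] E. Bombieri, E. Giusti, *Harnack's inequality for elliptic differential equations on minimal surfaces*, Invent. Math. 15 (1972).

[CC] X. Cabré, M. Cozzi, *A gradient estimate for nonlocal minimal graphs*, Duke Math. J. 168 (2019); arXiv:1711.08232.

[CL] M. Cozzi, L. Lombardini, *On nonlocal minimal graphs*, Calc. Var. PDE 60 (2021); arXiv:2010.16206.

[CRS] L. Caffarelli, J.-M. Roquejoffre, O. Savin, *Nonlocal minimal surfaces*, Comm. Pure Appl. Math. 63 (2010).

[CV1] L. Caffarelli, E. Valdinoci, *Uniform estimates and limiting arguments for nonlocal minimal surfaces*, Calc. Var. PDE 41 (2011).

[CV2] L. Caffarelli, E. Valdinoci, *Regularity properties of nonlocal minimal surfaces via limiting arguments*, Adv. Math. 248 (2013).

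[DK] B. Dyda, M. Kassmann, *Regularity estimates for elliptic nonlocal operators*, Anal. PDE 13 (2020); arXiv:1509.08320.

[F] R. Finn, *New estimates for equations of minimal surface type*, Arch. Rational Mech. Anal. 14 (1963).

[G] E. Giusti, *Minimal Surfaces and Functions of Bounded Variation*, Birkhäuser, 1984.

[K] N. Korevaar, *An easy proof of the interior gradient bound for solutions to the prescribed mean curvature equation*, Proc. Sympos. Pure Math. 45, Part 2 (1986).

[RS] X. Ros-Oton, J. Serra, *The boundary Harnack principle for nonlocal elliptic operators in non-divergence form*, Potential Anal. 51 (2019).

[X] S. Xu, *Uniform interior gradient estimates for nonlocal minimal graphs*, arXiv:2611.36902 (2026).
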